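\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cc}{\mathfrak c}
\newcommand{\bg}{\bar\gamma}
\newcommand{\e}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{H\"older continuity for elliptic equations with non-standard growth under the logarithmic condition in only $n-1$ directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Zhikov's logarithmic condition can be dropped in one direction. Bounded solutions to equations with measurable coefficients modelled on
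$$
\Div\big(|\nabla u|^{p(x)-2}\nabla u\big)=0,\qquad
|p(z,y)-p(z',y)|\le \frac{L_0}{\ln(1/|z-z'|)},\qquad x=(z,y)\in\R^{n-1}\times\R,
$$
are H\"older continuous for every continuous exponent $p$, whatever its modulus of continuity in $y$. The condition cannot be dropped in two directions. For double-phase equations with small $q-p$, and for borderline double-phase equations, the coefficient may be merely measurable in $y$. We also characterize the weights $w(y)$ for which De\,Giorgi's theorem holds, and we prove H\"older continuity up to the boundary.
\end{abstract}

\section{Introduction and main results}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded domain, and points are written as $x=(z,y)$ with $z\in\R^{n-1}$, $y\in\R$. We study the equation
\begin{equation}\label{eq}
\Div\mathbf A(x,\nabla u)=0,\qquad x\in\Omega,
\end{equation}
where the Carath\'eodory field $\mathbf A$ obeys
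\begin{equation}\label{str}
\mathbf A(x,\xi)\,\xi\ge K_1\,g(x,|\xi|)|\xi|-K_3,\qquad
|\mathbf A(x,\xi)|\le K_2\,g(x,|\xi|)+K_3
\end{equation}
with $K_1,K_2>0$ and $K_3\ge0$. Neither monotonicity of $\mathbf A$ nor its continuity in $x$ is required. The function $g\ge0$ is Borel, and $G(x,t):=t\,g(x,t)$. We shall use two conditions on $g$.
\begin{itemize}
\item[$({\rm g}_1)$] For some $c_0\ge1$ and $1<p\le q$, and for all $x$,
$$
c_0^{-1}\le g(x,1)\le c_0,\qquad
\Big(\frac{t'}{t}\Big)^{p-1}\le\frac{g(x,t')}{g(x,t)}\le\Big(\frac{t'}{t}\Big)^{q-1}\quad\text{if }0<t\le t'.
$$
\item[$({\rm g}_2)$] For some $c_1\ge1$ we have $g(z,y,t)\le c_1\,g(z',y,t)$ whenever $1\le t\le|z-z'|^{-2}$.
\end{itemize}
Condition $({\rm g}_2)$ compares only points with the same coordinate $y$.

Let $W(\Omega)$ consist of the functions $u\in W^{1,1}(\Omega)$ with $G(\cdot,|\nabla u|)\in L^1(\Omega)$, and let $W_0(\Omega):=W(\Omega)\cap W^{1,1}_0(\Omega)$.

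\begin{definition}
A bounded weak solution to \eqref{eq} is a function $u\in W(\Omega)\cap L^\infty(\Omega)$ such that $\int_\Omega\mathbf A(x,\nabla u)\nabla\psi\,dx=0$ for every $\psi\in W_0(\Omega)$.
\end{definition}

The principal result concerns variable exponents. Fix numbers $1<p_0\le p_1$.

\begin{theorem}\label{T1}
Let $g(x,t)=t^{p(x)-1}$, where $p:\Omega\to[p_0,p_1]$ is continuous and
\begin{equation}\label{log}
|p(z,y)-p(z',y)|\le\frac{L_0}{\ln(1/|z-z'|)},\qquad 0<|z-z'|<\tfrac12 .
\end{equation}
Then every bounded weak solution to \eqref{eq} belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$, where $\alpha>0$ depends only on $n,p_0,p_1,K_1,K_2,L_0$.
\end{theorem}

\begin{remark}
Conditions of the form \eqref{str} are preserved by bi-Lipschitz changes of variables. Hence solutions are locally H\"older continuous whenever $p(x)=P(\varrho(x))+p_*(x)$, where $P$ is an arbitrary continuous function, $\varrho\in C^1$, $\nabla\varrho\ne0$, and $p_*$ is log-H\"older continuous.
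\end{remark}

The number $n-1$ of directions in \eqref{log} is optimal. This is seen from Zhikov's saddle-point construction \cite{Z95,Z97}, a version of which we recall.

\begin{example}
In the disc $\{r<e^{-4}\}\subset\R^2$, with polar coordinates $(r,\theta)$, let $p=2+\cos2\theta/\sqrt{\ln(1/r)}$. Take a smooth $u_0(\theta)$ with $|u_0|\le1$, equal to $1$ for $|\theta|\le\pi/3$ and to $-1$ for $|\theta-\pi|\le\pi/3$. Then $u_0\in W$, and $p<2$ wherever $\nabla u_0\neq0$. The minimizer $u$ of $\int|\nabla u|^{p(x)}dx$ in $Nu_0+W_0$ is a bounded solution, and by dominated convergence its energy is $o(N^2)$ as $N\to\infty$.

Suppose that $u$ is continuous at $0$, say with $u(0)\le0$. For almost every $|\theta|<\pi/6$,
$$
N\le\int|\partial_ru|\,dr\le N^{-1}\int|\partial_ru|^{p}\,r\,dr+\int(N/r)^{1/(p-1)}\,dr .
$$
The last integral is $o(N)$ uniformly in $\theta$, so the energy is at least of order $N^2$. Thus $u$ is discontinuous for large $N$. Adding dummy variables gives a discontinuous solution in $\R^n$ for a continuous exponent which is constant in $n-2$ directions.
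\end{example}

Theorem \ref{T1} is a consequence of the next statement, in which the dependence on $y$ is only measurable.

\begin{theorem}\label{T2}
There are $\delta,\alpha>0$, depending only on $n,p_0,p_1,K_1,K_2,c_1$, with the following property. If $({\rm g}_1)$ and $({\rm g}_2)$ hold with $p_0\le p\le p_1$ and $q\le p+\delta$, then every bounded weak solution to \eqref{eq} belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$.
\end{theorem}

\begin{remark}
Let $a\ge0$ be a bounded Borel function.

(i) Let $g=t^{p-1}+a(x)t^{q-1}$, where $|a(z,y)-a(z',y)|\le L_0|z-z'|^{\varkappa}$ and $q-p<\varkappa/2$. Then $({\rm g}_2)$ holds in small cubes with $c_1=2$, so Theorem \ref{T2} applies if also $q-p\le\delta$.

(ii) Let $g=t^{p-1}\big(1+a(x)\ln(e+t)\big)$, where $a$ satisfies \eqref{log}. Here no smallness is needed. Replacing $\ln(e+t)$ by $\ln(e^{1/\delta}+t)$ preserves \eqref{str}, with $K_1/2$ and a larger $K_3$. The new function satisfies $({\rm g}_1)$ with $q=p+\delta$, and $({\rm g}_2)$ in small cubes with $c_1=1+3L_0$.
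\end{remark}

For weights depending on one variable the method gives a necessary and sufficient condition.

\begin{theorem}\label{T3}
Let $p>1$, and let $w>0$ satisfy $w,\,w^{-1/(p-1)}\in L^1_{\rm loc}(\R)$. The following are equivalent.
\begin{itemize}
\item[\rm(a)] The function $u_w(y):=\int_0^yw^{-1/(p-1)}$ is locally H\"older continuous.
\item[\rm(b)] For every $\Omega$ and every $\mathbf A$ satisfying \eqref{str} with $g=w(y)t^{p-1}$ and $K_3=0$, all bounded weak solutions to \eqref{eq} are locally H\"older continuous.
\end{itemize}
\end{theorem}

For instance, (a) holds for every locally integrable $w\ge1$. The weight need not be doubling.

To state the boundary result, put $Z_r:=(-r,r)^{n-1}$. We assume that there are $\e_0,\vartheta>0$ such that, for all $(z_0,y_0)\in\partial\Omega$ and $0<r<\vartheta$,
\begin{equation}\label{dom}
\big|\{z\in z_0+Z_r:\ (z,y)\notin\Omega\ \text{ for some $y$ with }|y-y_0|<r^{1+\e_0}\}\big|\ge\vartheta r^{n-1}.
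\end{equation}
This is true for convex domains and for $C^{1,\e}$ domains with $\e>\e_0$.

\begin{theorem}\label{T4}
Let $g=t^{p(x)-1}$, where $p:\R^n\to[p_0,p_1]$ is continuous and satisfies \eqref{log}, and let \eqref{dom} hold. If $u$ is a bounded weak solution to \eqref{eq} and $u-\varphi\in W_0(\Omega)$ for a Lipschitz function $\varphi$, then $u$ is H\"older continuous in $\overline\Omega$.
\end{theorem}

We now compare these theorems with earlier work. The logarithmic condition, imposed in all variables, comes from Zhikov \cite{Z95,Z97}. Under it, H\"older continuity was proved by Alkhutov \cite{A97} and by Fan and Zhao \cite{FZ}. The double-phase and generalized Orlicz counterparts are in \cite{BCM,CM,HHL}.

A modulus imposed in all variables is known to allow only a slight relaxation. Alkhutov and Krasheninnikova \cite{AK} obtained continuity with an additional factor $\e\ln\ln\ln(1/r)$; see also \cite{SV}. Hadzhy, Skrypnik and Voitovych \cite{HSV}, whose paper is our starting point, proved continuity for double-phase coefficients with modulus $r^{q-p}\mu(r)$, where $\int_0\mu^{-1/(q-p)}\,dr/r=\infty$. Such proofs add up, over all scales, a decay of oscillation that is controlled by the ellipticity ratio. Guerra \cite{G} has shown that for $n\ge3$ this decay can be exponentially small, even for linear equations.

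Other results use the shape of the coefficient. Acerbi and Fusco \cite{AF} and Alkhutov \cite{A05} treated exponents with a jump across one interface. Skrypnik and Yevgenieva \cite{SY} treated a particular radial exponent, which generates weights of Muckenhoupt type. A Muckenhoupt condition for double-phase problems was introduced in \cite{ADKO}. For weighted equations we refer to \cite{FKS}, and to \cite{AZ} for special weights outside the Muckenhoupt class. H\"ast\"o \cite{H} used regularity of the level sets of the exponent in the density problem. In uniformly elliptic gradient estimates, one measurable direction is classical \cite{CKV,DK}. To our knowledge, Theorems \ref{T1}--\ref{T4} are new.

The smallness of $q-p$ in Theorem \ref{T2} resembles the restriction in \cite{DGV} for anisotropic equations. Because of it, Theorem \ref{T2} does not cover the large jumps allowed in \cite{AF,A05}. We do not compute $\alpha$ and $\delta$, and we make no claim about Harnack's inequality.

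The obstacle in the proof is that the layers $\{y={\rm const}\}$ may have unrelated conductivities. There is no scale-invariant Sobolev inequality, so the usual De\,Giorgi iteration is unavailable. Instead, we measure level sets by their projections along the $y$-axis, in cylinders that are intrinsic in the sense of \cite{DB}. We maximize a weighted product of two such measures over levels and scales and rescale at the maximum, in the spirit of \cite{S}. The rescaled level sets grow at most polynomially, and one of them almost avoids some layer.

The main step shows that these two properties are incompatible. If a dyadic shell in $y$ dominates many of its neighbours, then the level set grows by a large factor across it. Every long sequence of shells contains enough dominant ones to force superpolynomial growth. The tools for a single shell are variants of hole filling \cite{W}, of Agmon's exponential weights \cite{Ag} and of De\,Giorgi's shrinking of level sets \cite{LU}.

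Section \ref{S2} contains this step. Theorems \ref{T1}--\ref{T3} are proved in Section \ref{S3}, and Theorem \ref{T4} in Section \ref{S4}.

\section{Layered De\,Giorgi sequences and growth of level sets}\label{S2}

In this section $d=n-1$, $Q_R:=Z_R\times(-R,R)$ has coordinates $(z,\tau)$, and $\nabla$ is the gradient in $z$. Fix $B,C_0\ge1$. The letter $\gamma$ denotes constants depending only on $n,p_0,p_1,C_0$.

Suppose that for each $m$ in an infinite set of positive integers we are given numbers $p\in[p_0,p_1]$, $q\in[p,p+1/m]$, $\lambda,D>0$, and measurable functions $V(z,\tau)$ and $\Psi(\tau,t)$. The index $m$ is suppressed. The symbols $o$ and $O$ refer to $m\to\infty$ with all other parameters fixed, and inequalities are asserted for large $m$. Put
$$
f_k:=(V-k)_+,\qquad e(f):=|\partial_\tau f|^p+\Psi(\tau,|\nabla f|).
$$

\begin{definition}
These objects form a layered De\,Giorgi sequence if the following holds for each $R\ge1$ and all large $m$. The function $V$ is bounded in $Q_R$, absolutely continuous in $\tau$ for a.e.\ $z$, and of class $W^{1,1}$ in $z$ for a.e.\ $\tau$. Moreover:
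\begin{itemize}
\item[(D1)] $\Psi>0$ for $t>0$, $\Psi/t^p$ is non-decreasing in $t$, $\Psi/t^q$ is non-increasing in $t$,
$$
\int_{-1}^1\Psi(\tau,1)\,d\tau=2,\qquad\int_{-R}^R\Psi(\tau,1)\,d\tau\le(2R)^B,
$$
and $\int_J\Psi(\tau,D)\,d\tau\to\infty$ uniformly over unit intervals $J\subset(-R,R)$.
\item[(D2)] $|\{z\in Z_1:\sup_{|\tau|<1}V>0\}|=\lambda$, and for all $k\ge-m/2$
$$
\big|\{z\in Z_R:\sup\nolimits_{|\tau|<R}V>k\}\big|\le(2R)^B(1+k/m)^{-m}\lambda .
$$
\item[(D3)] For each fixed $k\in\R$,
$$
\iint e(f_k)\phi^p\zeta^p\le C_0\iint\Big(f_k^p|\phi'|^p\zeta^p+\phi^p\,\Psi(\tau,f_k|\nabla\zeta|)\Big)+o(\lambda),
$$
uniformly over Lipschitz functions $\phi(\tau),\zeta(z)$ with values in $[0,1]$ that vanish outside $(-R,R)$ and $Z_R$ respectively and satisfy $|\phi'|\le R$, $|\nabla\zeta|\le D$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T21}
For every layered De\,Giorgi sequence,
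$$
\liminf_{m\to\infty}\lambda>0\qquad\text{and}\qquad
\lambda':=\big|\{z\in Z_1:\inf\nolimits_{|\tau|<1}V<-m/2\}\big|\to0 .
$$
\end{theorem}

\subsection{Auxiliary propositions}

Since $q-p\to0$, we have, uniformly in $t\ge0$,
\begin{equation}\label{hom}
\max\{t^p,t^q\}\le2t^p+o(1)t^{p+1},\qquad t^p\le\min\{t^p,t^q\}+o(1).
\end{equation}
By (D1), $\Psi(\tau,tt')\le\max\{t^p,t^q\}\Psi(\tau,t')$ and $D\to\infty$. For fixed $k$ and $R$,
\begin{equation}\label{crude}
\int_{Z_R}\sup_{|\tau|<R}\big(\mathbf 1_{\{f_k>0\}}+f_k^{p+1}\big)\,dz=O(\lambda),\qquad\iint_{Q_R}e(f_k)=O(\lambda).
\end{equation}
The first bound follows from (D2) alone, and the second then follows from (D1) and (D3).

For an integer $\nu\ge1$ let
$$
\mathcal L_\nu(t):=\frac1\nu\sum_{i=1}^\nu\min\{1,\,2^{1-i}(t+2^i)_+\}.
$$
This function vanishes for $t\le-2^\nu$ and equals $1$ for $t\ge-1$. Its summands vary on disjoint intervals, so
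\begin{equation}\label{logf}
e\big(\mathcal L_\nu(V-k)\big)\le\nu^{-p}\sum_{i=1}^\nu2^{(1-i)p}\,e(f_{k-2^i}).
\end{equation}

\begin{lemma}\label{FK}
Let $Q\subset\R^d$ be a cube of side $\ell$. Let $f\in W^{1,1}(Q)$ be bounded and non-negative, with $|\{f>0\}|\le\e|Q|$ and $\e\le1/2$. Then for $0<\theta\le1$
$$
\int_Q\Psi(\tau,\theta f/\ell)\,dz\le\gamma\,\theta^p\e^{1/d}\int_Q\Psi(\tau,|\nabla f|)\,dz .
$$
The same is true with $t^p$ in place of $\Psi(\tau,t)$.
\end{lemma}

\begin{proof}
Omit $\tau$ and set $\Psi_1(t):=\int_0^t\Psi(t')\,dt'/t'\ge\Psi(t)/q$. For $\ell'>0$ and $v=\Psi_1(f/\ell')$, the Sobolev--Poincar\'e and H\"older inequalities give $\int_Qv\le\gamma\e^{1/d}\ell\int_Q|\nabla v|$. Since $\Psi(t)/t$ increases, $\ell'|\nabla v|\le\Psi(f/\ell')+\Psi(|\nabla f|)$. Taking for $\ell'$ a large multiple of $\e^{1/d}\ell$, we get $\int_Q\Psi(f/\ell')\le\int_Q\Psi(|\nabla f|)$. The claim now follows from (D1).
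\end{proof}

For $0<\beta\le(p_0-1)/(2p_1)$ and $0<\kappa<1$ put
$$
\eta_\kappa(t):=\min\{\kappa^{\beta-1}t_+,\,t_+^\beta,\,1\},\qquad\rho(t):=\min\{t_+,1\}^{\beta p},\qquad\cc_j:=2^{-j(p-1)} .
$$

\begin{lemma}
There is $\gamma_0=\gamma_0(p_0,p_1)$ such that every absolutely continuous $f\ge0$ satisfies
\begin{gather}
\int_0^1f^p|\eta_\kappa'|^p\le\gamma_0\beta^p\int_0^1|f'|^p\eta_\kappa^p+\gamma_0\kappa^{\beta p}\Big(\kappa^{1-p}f(0)^p+\int_0^1|f'|^p\Big),\label{H1}\\
\sum_{i=1}^j\cc_i\sup_{(0,2^i)}f^p\le\gamma_0\int_0^{2^j}|f'|^p\rho+\gamma_0f(0)^p.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
We use Hardy's inequality
$$
\int_0^\infty|v|^pt^{a-p}\,dt\le\Big(\frac p{p-1-a}\Big)^p\int_0^\infty|v'|^pt^a\,dt,\qquad v(0)=0,\quad a<p-1.
$$
On $[0,\kappa]$ we have $\eta_\kappa'=\kappa^{\beta-1}$ and $f^p\le2^p\big(f(0)^p+\kappa^{p-1}\int_0^1|f'|^p\big)$. On $[\kappa,1]$ we have $\eta_\kappa'=\beta t^{\beta-1}$. There we estimate $f(\kappa)$ by the same bound, and $f-f(\kappa)$ by Hardy's inequality with $a=\beta p$. This proves \eqref{H1}.

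For \eqref{H2}, bound $\sup_{(0,1)}f$ by H\"older's inequality. The function $v(t)=\int_0^t|f'|\mathbf 1_{(1,2^j)}$ is non-decreasing, so $\sum_i\cc_iv(2^i)^p\le2^p\int_0^\infty v^pt^{-p}\,dt$. Apply Hardy's inequality with $a=0$.
\end{proof}

From now on $\beta$ is fixed so that $C_0\gamma_0\beta\le1/4$.

\subsection{Reduction to one side of a layer}

In this subsection and the next we assume that $\lambda\to0$.

By (D2), Lemma \ref{FK} and \eqref{crude}, we have $\int_{-1}^1\int_{Z_R}\Psi(\tau,f_k)=o(\lambda)$ for fixed $k,R$. Hence the mean of $|\{z\in Z_R:V(z,\tau)>k+1\}|$ with respect to the probability measure $\frac12\Psi(\tau,1)\,d\tau$ on $(-1,1)$ is $o(\lambda)$. This remains true if $R=-k$ tends to infinity slowly enough with $m$. So there is $\tau_0\in(-1,1)$, depending on $m$, at which this measure is $o(\lambda)$ for all fixed $k,R$.

We move the origin of the $\tau$-axis to $\tau_0$. H\"older's inequality and \eqref{crude} give
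\begin{equation}\label{trace}
\int_{Z_R}f_k(z,0)^p\,dz=o(\lambda)\qquad\text{for all fixed }k,R.
\end{equation}
Put $V_j(z):=\sup_{0<\tau<2^j}V(z,\tau)$. Reflecting $\tau$ if necessary, we may assume that $|Z_1\cap\{V_1>0\}|\ge\lambda/2$. Integrals in $\tau$ are now taken over $\tau>0$.

Let $\phi,\zeta$ be as in (D3), except that $\phi$ is defined on $[0,\infty)$ and $\phi=1$ on $[0,1]$. Then
\begin{equation}\label{cac}
\iint e(f_k)\rho\,\phi^p\zeta^p\le2C_0\iint\Big(f_k^p|\phi'|^p\zeta^p+\rho\,\phi^p\,\Psi(\tau,f_k|\nabla\zeta|)\Big)+o(\lambda).
\end{equation}
To see this, use (D3) with $\eta_\kappa\phi$, apply \eqref{H1} for each $z$, and absorb the first term on its right-hand side. Since $\rho-\kappa^{\beta p}\le\eta_\kappa^p\le\rho$, relations \eqref{crude} and \eqref{trace} give \eqref{cac} with the error $\kappa^{\beta p}O(\lambda)+o(\lambda)$. Here $O(\lambda)$ does not depend on $\kappa$, and $\kappa$ is arbitrary.

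Fix a large integer $T$. \emph{The constants $\gamma$ will not depend on $T$.} For $1\le j\le T$ define the shell $J_j:=(2^{j-1},2^j)$ and its critical length $\ell_j$ by
$$
\int_{J_j}\Psi(\tau,1/\ell_j)\,d\tau=\cc_j .
$$
With $R_0:=2^{(T+2)(B+1)}$, condition (D1) gives $\int_0^{2^T}\Psi(\tau,1/R_0)\,d\tau\le\cc_T$, and so $\ell_j\le R_0$. It also gives $D\ell_j\to\infty$, so cut-off functions with $|\nabla\zeta|\le2/\ell_j$ are admissible in \eqref{cac}.

Let $Z^j:=Z_{3jR_0}$ and $\zeta_j:=(1-\dist(\cdot,Z^{j-1})/R_0)_+$. Let $\phi_j$ be the continuous function that equals $1$ on $[0,2^{j-1}]$, is linear on $J_j$, and vanishes beyond $2^j$. Set
$$
\lambda_j(k):=|Z^j\cap\{V_j>k\}|,\qquad N_j(k):=\int_{Z^j}(V_j-k)_+^p\,dz,\qquad E_j(k,S):=\int_S\int_0^{2^j}e(f_k)\rho .
$$
For $i,j\le T$ and $0\le\chi(z)\le1$, the choice of $R_0$, \eqref{hom} and \eqref{crude} give
\begin{equation}\label{far}
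\int_{Z^j}\int_0^{2^i}\Psi(\tau,f_k\chi|\nabla\zeta_j|)\le2\cc_T\int_{Z^j}(V_i-k)_+^p\chi^p\,dz+o(\lambda).
\end{equation}
Therefore \eqref{cac} with $\phi_{j+1},\zeta_{j+1}$ yields
\begin{equation}\label{en}
E_j(k,Z^j)\le\gamma\,\cc_jN_{j+1}(k)+o(\lambda),\qquad j<T.
\end{equation}
In the other direction, \eqref{H2} and \eqref{trace} yield
\begin{equation}\label{cheb}
|S\cap\{V_j>k+1\}|\le\gamma\,\cc_j^{-1}E_j(k,S)+o(\lambda),\qquad S\subset Z^T.
\end{equation}

Pass to a subsequence along which the ordering of $\ell_1,\dots,\ell_T$ is fixed and $\lambda_j(k)/\lambda$ converges for all $j\le T$ and $k\in\mathbb Z$. By (D2), the limits do not exceed $(6TR_0)^Be^{-k}$. We may therefore define
$$
F_j:=\max_{k\in\mathbb Z}\ \omega(k)\lim_{m\to\infty}\frac{\lambda_j(k)}\lambda,\qquad\omega(k):=\min\{e^{2k},e^{k/2}\},
$$
and we have
\begin{equation}\label{poly}
\tfrac12\le F_1\le\dots\le F_T\le(6TR_0)^B .
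\end{equation}
Note that $e^{h/2}\le\omega(k+h)/\omega(k)\le e^{2h}$ for $h\ge0$, and that $N_j(k)\le\sum_{i\ge0}(i+1)^{p_1}\lambda_j(k+i)$. After division by $\lambda$, (D2) permits passage to the limit in this sum. Hence, for fixed $k\in\mathbb Z$,
\begin{equation}\label{mom}
\lambda_j(k)+N_j(k)\le\gamma\lambda F_j/\omega(k).
\end{equation}

\subsection{Growth across a dominant shell}

For $3\le j\le T-1$ put $\Delta_j:=\ln(F_{j+1}/F_{j-2})\ge0$.

\begin{lemma}\label{jump}
There are $\gamma_*>0$ and a function $r(\cdot)$, depending only on $n,p_0,p_1,C_0$, such that for integers $r\ge1$ the following hold.
\begin{itemize}
\item[\rm(i)] If $j+r\le T$, $\ell_i\le\ell_j$ for $j<i\le j+r$, and $F_{j+r}\le e^{r^2/2}F_{j+1}$, then $\Delta_j\ge\gamma_*r-\gamma$.
\item[\rm(ii)] If $j-r\ge1$, $\ell_i\le\ell_j$ for $j-r<i\le j$, and $r\ge r(H)$, then $\Delta_j\ge H$.
\end{itemize}
\end{lemma}

\begin{proof}
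Let the maximum defining $F_{j-2}$ be attained at $k+1$, and put $X:=\lambda F_{j+1}/\omega(k)$. The ratio $X/\lambda$ is positive and independent of $m$, so terms $o(\lambda)$ are negligible compared with $X$. Observe that
\begin{equation}\label{goal}
\lambda_{j-2}(k+1)\le\xi X\ \text{ for large }m\quad\Longrightarrow\quad\Delta_j\ge\ln(1/\xi)-2 .
\end{equation}

Divide $\R^d$ into a grid of cubes of side $\ell:=\ell_j$. Let $\mathcal Q$ be the family of those that meet the support of $\zeta_j$; they all lie in $Z^j$. For a fixed $\e\in(0,1/2]$, let $S_0$ be the union of the cubes $Q\in\mathcal Q$ with $|Q\cap\{V_j>k\}|>\e|Q|$. Let $S$ be the union of $S_0$ and all adjacent grid cubes. By \eqref{mom} and \eqref{en},
\begin{equation}\label{SX}
|S|\le\gamma X/\e,\qquad E_j(k,Z^j)\le\gamma\,\cc_jX .
\end{equation}
We estimate the set $\Sigma:=Z^{j-2}\cap\{V_{j-2}>k+1\}$ first outside $S$ and then inside $S$.

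\smallskip
\emph{Step 1. Estimate outside $S$.} By \eqref{SX} and the definition of $\ell$, there is $\tau_*\in J_j$ such that $f_k(\cdot,\tau_*)\in W^{1,1}(Z^j)$ and
$$
\int_{Z^j}\Psi\big(\tau_*,|\nabla f_k(z,\tau_*)|\big)\,dz\le\gamma X\,\Psi(\tau_*,1/\ell).
$$
Since $(\ell t)^p\le1+\Psi(\tau_*,t)/\Psi(\tau_*,1/\ell)$ and $\lambda_j(k)\le\gamma X$, it follows that $\int_{Z^j}|\ell\nabla f_k(z,\tau_*)|^p\,dz\le\gamma X$.

Let $U$ be the union of the cubes of $\mathcal Q$ not contained in $S_0$. On each of them Lemma \ref{FK} applies for a.e.\ $\tau\in(0,2^j)$, including $\tau_*$. Thus
$$
\int_Uf_k(z,\tau_*)^p\,dz\le\gamma\e^{1/d}X,\qquad\int_U\int_0^{2^j}\rho\,\Psi(\tau,f_k/\ell)\le\gamma\e^{1/d}\cc_jX .
$$
In \eqref{cac} take
$$
\zeta=\zeta_j\min\{1,\dist(\cdot,S_0)/\ell\},\qquad\phi(\tau)=\eta_\kappa\big(2^{2-j}(\tau_*-\tau)\big),\qquad\kappa^{p-1}=\e^{1/d}.
$$
Then $\zeta$ vanishes outside $U$, $|\nabla\zeta|\le2/\ell$, and $\phi\zeta=1$ on $(Z^{j-1}\setminus S)\times(0,2^{j-2})$. We estimate the term containing $\phi'$ by \eqref{H1}, rescaled to $(\tau_*-2^{j-2},\tau_*)$, and absorb as before. This gives
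$$
E_{j-2}(k,Z^{j-1}\setminus S)\le\gamma\,\cc_jX\big(\kappa^{\beta p}(\kappa^{1-p}\e^{1/d}+1)+\e^{1/d}\big)\le\gamma\e^{\beta/d}\cc_jX .
$$
By \eqref{cheb},
\begin{equation}\label{out}
|\Sigma\setminus S|\le\gamma\e^{\beta/d}X .
\end{equation}

\emph{Step 2. Localization near $S$.} Let $1\le j_1\le j\le j_2\le T$ with $j_1<j_2$, and suppose that $\ell_i\le\ell$ for $j_1<i\le j_2$. Let $k'\le k''$ be fixed levels. Let $S'\supset S$ be a finite union of grid cubes such that $|Q\cap\{V_{j_1}>k'\}|\le|Q|/2$ for every $Q\in\mathcal Q$ not contained in $S'$. We claim that
\begin{equation}\label{loc}
E_{j_2-1}(k',S\cap Z^{j-1})\le\gamma\,\cc_{j_2}\big((k''-k')^p|S'|+N_{j_2}(k'')\big)+o(\lambda).
\end{equation}

We may assume that $S\ne\emptyset$. For $\theta\in(0,1)$ put $\chi:=\exp(-\theta\dist(\cdot,S')/\ell)$, $\zeta:=\chi\zeta_j$, $f:=f_{k'}$, and
$$
\mathcal E:=\iint e(f)\rho\,\phi_{j_2}^p\zeta^p,\qquad Y:=\cc_{j_2}\int_{Z^j}(V_{j_2}-k')_+^p\chi^p\,dz .
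$$
Let $U'$ be the union of the cubes of $\mathcal Q$ not contained in $S'$. We have $|\nabla\chi|\le\theta\chi/\ell$, and $\nabla\chi=0$ a.e.\ on $S'$. So \eqref{cac} and \eqref{far} give
$$
\mathcal E\le\gamma Y+\gamma\int_{U'}\int_0^{2^{j_2}}\rho\,\Psi(\tau,\theta f\zeta/\ell)+o(\lambda).
$$

We split the last integral at $\tau=2^{j_1}$. On each grid cube $Q$, the function $\chi$ is comparable to its maximum $\chi_Q$. For $\tau<2^{j_1}$ we have $\phi_{j_2}=1$, and Lemma \ref{FK} applies to $\chi_Q\zeta_jf$ on each $Q\subset U'$. Together with \eqref{far}, it bounds this part of the integral by $\gamma\theta^p(\mathcal E+Y)+o(\lambda)$.

For $j_1<i\le j_2$ we have $\int_{J_i}\Psi(\tau,1/\ell)\,d\tau\le\cc_i$. By \eqref{hom} and \eqref{crude}, the shell $J_i$ contributes at most
$$
2\theta^p\cc_i\int(V_i-k')_+^p\zeta^p\,dz+o(\lambda).
$$
By \eqref{H2} and \eqref{trace}, the sum over $i<j_2$ is at most $\gamma\theta^p\mathcal E+o(\lambda)$. The term $i=j_2$ is at most $2Y+o(\lambda)$.

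Fixing $\theta$ small in terms of $n,p_0,p_1,C_0$, we obtain $\mathcal E\le\gamma Y+o(\lambda)$. Finally, $\chi^p\le\sum_{Q\subset S'}\exp(-\theta\dist(\cdot,Q)/\ell)$, so $\int\chi^p\,dz\le\gamma|S'|$. Since $(V_{j_2}-k')_+\le k''-k'+(V_{j_2}-k'')_+$, this proves \eqref{loc}.

\smallskip
\emph{Step 3. Proof of {\rm(i)}.} Take $j_1=j$, $j_2=j+r$, $k'=k$, $k''=k+r^2$ and $S'=S$. By \eqref{mom} and the hypothesis on $F_{j+r}$, we have $N_{j_2}(k'')\le\gamma X$. Now \eqref{loc}, \eqref{SX} and \eqref{cheb} give
$$
|\Sigma\cap S|\le\gamma\,2^{-r(p_0-1)}r^{2p_1}X/\e .
$$
Choose $\e=2^{-1-r(p_0-1)/2}$, add \eqref{out}, and use \eqref{goal}.

\smallskip
\emph{Step 4. Proof of {\rm(ii)}.} Take $j_1=j-r$, $j_2=j$ and an integer $\nu\ge1$. Applying \eqref{cheb}, \eqref{en} and \eqref{mom} at the level $k-2^\nu-1$, we get
$$
|Z^j\cap\{V_{j_1}>k-2^\nu\}|\le\gamma\,2^{-r(p_0-1)}\exp(2^{\nu+1})\,X\le X
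$$
if $r$ is large in terms of $\nu$. Form $S'$ by adding to $S$ the cubes $Q\in\mathcal Q$ with $|Q\cap\{V_{j_1}>k-2^\nu\}|>|Q|/2$. Then $|S'|\le\gamma X/\e$, and \eqref{loc} with $k'=k-2^i$, $k''=k$ gives
$$
E_{j-1}(k-2^i,S\cap Z^{j-1})\le\gamma\,2^{ip}\cc_jX/\e,\qquad1\le i\le\nu .
$$
Apply \eqref{H2} to $\mathcal L_\nu(V-k)$, and use \eqref{logf} and \eqref{trace}. We obtain $|\Sigma\cap S|\le\gamma\nu^{1-p_0}X/\e$. Together with \eqref{out}, this gives
$$
\lambda_{j-2}(k+1)\le\gamma\big(\e^{\beta/d}+\nu^{1-p_0}/\e\big)X .
$$
Choose first $\e$, then $\nu$, and then $r(H)$, and use \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{T21}}

Suppose that the first assertion fails. Then $\lambda\to0$ along a subsequence, and the two preceding subsections apply.

\smallskip
\emph{Claim.} For every $H\ge0$ there is $r_H\ge1$, independent of $T$, such that $\sum_{j\in\mathcal I}\Delta_j\ge H|\mathcal I|$ for every set $\mathcal I\subset[3,T-1]$ of at least $r_H$ consecutive integers.

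\smallskip
The claim is trivial for $H=0$. We assume it for $H$ and prove it for $H+\gamma_*/2$. Put $H':=H+3\gamma_*/4$. With the constants of Lemma \ref{jump}(i), choose $r'\ge r_H$ so that
$$
\min\{(H+\gamma_*)r-\gamma,\ r^2/2\}\ge H'(r+1)\qquad\text{for }r\ge r'.
$$
Call $j\in\mathcal I$ a record if $\ell_j>\ell_i$ for all smaller $i\in\mathcal I$. The records divide $\mathcal I$ into blocks $\{j,\dots,j+r\}$, where $j$ is a record and $\ell_i\le\ell_j$ throughout the block.

Consider a block with $r\ge r'$. If $F_{j+r}>e^{r^2/2}F_{j+1}$, the sum of $\Delta_i$ over the block exceeds $r^2/2$. Otherwise $\Delta_j\ge\gamma_*r-\gamma$ by Lemma \ref{jump}(i), and the other $r$ indices contribute at least $Hr$ by the induction hypothesis. In both cases the sum is at least $H'(r+1)$.

Next consider a block with $r<r'$ that starts at least $r'':=r(H'r')$ places after the beginning of $\mathcal I$. Lemma \ref{jump}(ii) gives $\Delta_j\ge H'r'\ge H'(r+1)$.

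The remaining blocks contain at most $r'+r''$ indices. Hence $\sum_{\mathcal I}\Delta_j\ge H'(|\mathcal I|-r'-r'')$, and the claim follows.

\smallskip
On the other hand, \eqref{poly} gives $\sum_{j=3}^{T-1}\Delta_j\le3\ln(F_T/F_1)\le C(B)\,T$. This contradicts the claim for $H=2C(B)$ and large $T$. Thus $\liminf\lambda>0$.

For the second assertion we return to the original coordinate $\tau$, and let $C$ denote constants that may also depend on $B$. We have $f_{-2^i}\le2^i+f_0$ and $\lambda\le2^d$. So (D1)--(D3) with $R=2$, together with \eqref{hom}, give $\iint_{Q_1}e(f_{-2^i})\le C2^{ip}$ for each fixed $i$. By \eqref{logf}, the function $v:=\mathcal L_\nu(V)$ satisfies
$$
\iint_{Q_1}e(v)\le\xi:=C\nu^{1-p_0},
$$
and $\xi<1$ for large $\nu$.

Choose $\tau_1\in(-1,1)$ with $\int_{Z_1}\Psi(\tau_1,|\nabla v|)\,dz\le\xi\,\Psi(\tau_1,1)$. From $t\le\xi^{1/q}+\xi^{1/q-1}\Psi(\tau_1,t)/\Psi(\tau_1,1)$ we get $\int_{Z_1}|\nabla v(z,\tau_1)|\,dz\le C\xi^{1/q}$. Poincar\'e's inequality on this layer and integration in $\tau$ yield a constant $c$ with
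$$
\int_{Z_1}\sup_{|\tau|<1}|v-c|\,dz\le C\xi^{1/q}.
$$
For $m>2^{\nu+1}$, the function $v(z,\cdot)$ takes the value $1$ for $z$ in a set of measure $\lambda$, and the value $0$ for $z$ in a set of measure $\lambda'$. Hence $\min\{\lambda,\lambda'\}\le C\xi^{1/q}$. Since $\nu$ is arbitrary and $\liminf\lambda>0$, we conclude that $\lambda'\to0$. \qed

\section{Interior continuity. Proof of Theorems \ref{T1}--\ref{T3}}\label{S3}

We call $n,p_0,p_1,K_1,K_2,c_1$ the data. Let $|u|\le M$ with $M\ge1$. Constants $\gamma$ now depend only on the data. Constants $\bg$ may also depend on $c_0,K_3,M$ and on the parameters $A,m$ introduced below.

We use the representative of $u$ that is absolutely continuous on almost every line parallel to the $y$-axis. Testing \eqref{eq} with $v\eta^q$, where $v=(u-l)_\pm$ and $0\le\eta\le1$ is a Lipschitz cut-off function, and using Young's inequality, we get
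\begin{equation}\label{C}
\int G(x,|\nabla v|)\eta^q\,dx\le\gamma\int G(x,v|\nabla\eta|)\,dx+\bg\,|\{v\eta>0\}|.
\end{equation}

\subsection{Intrinsic cylinders}

Write $\K_r(x_0):=x_0+(-r,r)^n$. Fix $x_0=(z_0,y_0)$ and $r_0\le1$ such that $\K_{r_0}(x_0)\subset\Omega$. Suppose that $({\rm g}_1)$, $({\rm g}_2)$ hold in this cube, with $p\in[p_0,p_1]$ and $q\le p+1$.

Let $0<\sigma\le2M$ and $s\ge s_0:=c_0(4M/r_0)^{p_1}$. Define $h(y,s)$ by $g(z_0,y,h)=s$; this is the gradient that carries the flux $s$ through the layer $y$. Define an interval $I=I(\sigma,s)=(y_0-l_-,y_0+l_+)$ and a length $L=L(\sigma,s)$ by
\begin{equation}\label{cell}
\int_{y_0-l_-}^{y_0}h\,dy=\int_{y_0}^{y_0+l_+}h\,dy=\sigma,\qquad\int_IG(z_0,y,\sigma/L)\,dy=2s\sigma .
\end{equation}
Set $\mathcal C(\sigma,s):=(z_0+Z_L)\times I$.

By $({\rm g}_1)$, $(s/c_0)^{1/(q-1)}\le h\le(c_0s)^{1/(p-1)}$. Since $\int_IG(z_0,y,h)\,dy=2s\sigma$, the number $\sigma/L$ obeys the same bounds. Therefore
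\begin{equation}\label{size}
\sigma(c_0s)^{-1/(p-1)}\le L,\ l_\pm\le\sigma(s/c_0)^{-1/(q-1)}\le r_0/2 .
\end{equation}
The last equation in \eqref{cell} reads $\int_Ig(z_0,y,\sigma/L)\,dy=2sL$. Hence both $I$ and $L$ increase with $\sigma$.

The normalized coordinates of $\mathcal C(\sigma,s)$ are
$$
\frac{z-z_0}L\qquad\text{and}\qquad\tau=\frac1\sigma\int_{y_0}^yh(y',s)\,dy' .
$$
Let $\mathcal C_R$ be the set that corresponds to $Q_R$ in these coordinates, so that $\mathcal C_1=\mathcal C(\sigma,s)$. For $R\ge1$ put $\Theta:=(2R)^{p_1+1}$. If $s/\Theta\ge s_0$, then
\begin{equation}\label{incl}
\mathcal C_R\subset\mathcal C(\sigma',s/\Theta)\qquad\text{for }\sigma/2\le\sigma'\le2M.
\end{equation}
Indeed, it suffices to take $\sigma'=\sigma/2$. The inequality $h(y,s/\Theta)\le h(y,s)/(2R)$ gives the inclusion in the variable $y$. Also
$$
\int_IG\Big(z_0,y,\frac\sigma{2RL}\Big)dy\ge(2R)^{-q}\,2s\sigma\ge\frac{s\sigma}\Theta ,
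$$
which gives $L(\sigma/2,s/\Theta)\ge RL$.

\subsection{An estimate of the level sets}

Let $A\ge1$ and let $m\ge2$ be an integer. For $-M\le a<b\le M$ and $s\ge s_0$ take $\sigma:=(b-a)/m$, and put
$$
P^+:=\{z\in z_0+Z_L:\sup\nolimits_Iu(z,\cdot)>b\},\qquad P^-:=\{z\in z_0+Z_L:\inf\nolimits_Iu(z,\cdot)<a\},
$$
$$
\Lambda(a,b,s):=|P^+|\,|P^-|\,(b-a)^m\,s^A\,L .
$$

\begin{lemma}\label{main}
For each $A\ge1$ there is $m$, depending only on $A$ and the data, such that $q\le p+1/m$ implies $\Lambda(a,b,s)\le\bg s_0^A$ for all $a,b,s$. The constant $\bg$ does not depend on $x_0$ or $r_0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of levels and scale.} Suppose that the lemma is false. Then for every $m$ there are $c_0,K_3,M$ for which $\Lambda/s_0^A$ is unbounded over the admissible equations, solutions, cubes and triples $(a,b,s)$.

Note that $\Lambda\le(b-a)^ms^A$. By maximizing approximately over a bounded range of $s$, we can therefore choose for each $m$ an example and a triple such that
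\begin{equation}\label{max}
\Lambda(a,b,s)\ge1,\qquad\Lambda(a',b',s')\le2\Lambda(a,b,s)\quad\text{for all }a'<b',\ s_0\le s'\le s,
\end{equation}
with $s/s_0$ as large as we wish. We take it so large that $s/s_0\to\infty$, and that $m,c_0,M$ and the constant $\bg$ in \eqref{C} are at most $s^{o(1)}$.

From $\Lambda\ge1$ we get $s^{-A/m}/m\le\sigma\le2M$. With $H:=s^{1/(p-1)}\to\infty$, it follows that
\begin{equation}\label{pow}
\sigma=H^{o(1)},\qquad h=H^{1+o(1)}\ \text{ uniformly in }y,\qquad L,\ l_\pm=H^{-1+o(1)} .
\end{equation}

Let $t_*:=H^{3/2}$. Define $\widetilde G(y,t):=G(z_0,y,t)$ for $t\le t_*$, and $\widetilde G(y,t):=(t/t_*)^pG(z_0,y,t_*)$ for $t>t_*$. In the normalized coordinates put
$$
V:=\frac{u-b}\sigma,\qquad\lambda:=\frac{|P^+|}{L^{n-1}},\qquad\Psi(\tau,t):=\frac{\widetilde G(y,\sigma t/L)}{\widetilde G(y,h)},\qquad D:=H^{1/4}.
$$
Observe that $\widetilde G(y,h)\,dy=sh\,dy=s\sigma\,d\tau$. We check that these objects form a layered De\,Giorgi sequence.

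\smallskip
\emph{Step 2. Conditions {\rm(D1)} and {\rm(D2)}.} Fix $R$. Let $k\ge-m/2$ and $b':=b+k\sigma$. We may assume that $b'\le M$, since otherwise the set in (D2) is null. The triple $(a,b',s/\Theta)$ has $\sigma'=(1+k/m)\sigma\ge\sigma/2$. By \eqref{incl}, its cylinder contains $\mathcal C_R$, so its set $P^-$ contains the original one. Put $L':=L(\sigma',s/\Theta)\ge L$. Dividing \eqref{max} by $|P^-|$, we get
$$
\frac{L'}L\,\big|\{z\in Z_R:\sup\nolimits_{|\tau|<R}V>k\}\big|\le2\Theta^A(1+k/m)^{-m}\lambda .
$$
For $k=0$ the measure on the left is at least $\lambda$, so in that case $L'\le2\Theta^AL$. By \eqref{cell},
$$
\int_{-1}^1\Psi(\tau,1)\,d\tau=2,\qquad\int_{-R}^R\Psi(\tau,1)\,d\tau\le2(2\Theta^A)^q .
$$
Finally, \eqref{pow} gives $\Psi(\tau,D)\ge H^{1/8}$. Thus (D1) and (D2) hold with $B=B(A,p_1)$.

\smallskip
\emph{Step 3. Condition {\rm(D3)}.} In $\mathcal C_R$ we have $|z-z_0|^{-2}\ge t_*$. So $({\rm g}_1)$ and $({\rm g}_2)$ imply
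$$
\widetilde G(y,t)\le c_1G(x,t)+c_0\quad(t\ge0),\qquad G(x,t)\le c_1\widetilde G(y,t)+c_0\quad(t\le t_*).
$$
Apply \eqref{C} to $v=\sigma f_k$ and $\eta=\phi\zeta$. By \eqref{pow}, $v|\nabla\eta|\le H^{5/4+o(1)}\le t_*$, so we may replace $G$ by $\widetilde G$ on both sides. Change variables and divide by $s\sigma L^{n-1}$. Additive constants acquire the factor $1/(sh)$, and so they contribute $o(\lambda)$ by (D2). With $\Phi(\tau,t):=\widetilde G(y,ht)/\widetilde G(y,h)$ we obtain
$$
\iint\big(\Phi(\tau,|\partial_\tau f_k|)+\Psi(\tau,|\nabla_zf_k|)\big)(\phi\zeta)^q\le\gamma\iint\big(\Phi(\tau,f_k|\phi'|\zeta)+\phi^p\Psi(\tau,f_k|\nabla\zeta|)\big)+o(\lambda).
$$
The function $\Phi$ lies between $\min\{t^p,t^q\}$ and $\max\{t^p,t^q\}$. By \eqref{hom} and the first bound in \eqref{crude}, we may replace it by $t^p$ on both sides, after doubling $\gamma$.

Standard cut-off functions in $Q_{2R}$ now show that $\iint_{Q_R}e(f_k)=O(\lambda)$. Hence, by \eqref{hom}, replacing $(\phi\zeta)^q$ by $(\phi\zeta)^p$ costs only $o(\lambda)$. This is (D3), with $C_0$ depending only on the data.

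\smallskip
\emph{Step 4. Conclusion.} Where $u<a$ we have $V<-m$. The second assertion of Theorem \ref{T21} therefore gives $|P^-|/L^{n-1}\to0$. Steps 2 and 3 apply equally to $V=(a-u)/\sigma$ and $\lambda=|P^-|/L^{n-1}$. The first assertion of Theorem \ref{T21} then gives $\liminf|P^-|/L^{n-1}>0$, a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

Choose $A\ge1$ with $A(p_0-1)/4\ge2n+1$. Take $m$ from Lemma \ref{main}, and set $\delta=\alpha=1/m$ and $N:=4p_1/(p_0-1)$.

Let $r\le r_0^N/\bg$ with $\bg$ large, and put $s:=c_0^{-1}(m^2r)^{-(p_0-1)/2}$. Then $s\ge s_0$ and $s_0/s\le\bg r^{(p_0-1)/4}$. If $b-a\ge r^{1/2}$, then \eqref{size} shows that $\K_r:=\K_r(x_0)\subset\mathcal C(\sigma,s)$, and in particular $L\ge r$. Lemma \ref{main} gives
\begin{equation}\label{two}
|\K_r\cap\{u>b\}|\;|\K_r\cap\{u<a\}|\le\bg\,r^{A(p_0-1)/4}(b-a)^{-m}.
\end{equation}
Let $u_r$ be a median of $u$ in $\K_r$. We use \eqref{two} with $a=u_r+t/2$, $b=u_r+t$, and with the symmetric pair of levels. This yields
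$$
|\K_r\cap\{|u-u_r|>t\}|\le\bg\,r\,t^{-m}|\K_r|,\qquad t\ge2r^{1/2}.
$$
Integrating over $t\ge2r^{1/m}$, we get $\int_{\K_r}|u-u_r|\,dx\le\bg r^{1/m}|\K_r|$. By Campanato's criterion, $u$ has a continuous representative, and
\begin{equation}\label{hol}
|u(x)-u(x')|\le\bg|x-x'|^{1/m}\qquad\text{if }\K_{2r_0}(x)\subset\Omega,\quad|x-x'|\le r_0^N/\bg .
\end{equation}
The constant $\bg$ is independent of $r_0$. Theorem \ref{T2} is proved.

Under the assumptions of Theorem \ref{T1}, condition $({\rm g}_2)$ holds in small cubes with $c_1=e^{2L_0}$. Condition $({\rm g}_1)$ holds with $c_0=1$ and with $p,q$ equal to the infimum and supremum of the exponent over the cube. By continuity, $q-p\le\delta$ in a sufficiently small cube around any point. Theorem \ref{T1} follows. \qed

\subsection{Proof of Theorem \ref{T3}}

The function $u_w(y)$ solves $\Div(w|\nabla u|^{p-2}\nabla u)=0$, so (b) implies (a).

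Assume (a), fix a solution $u$, and let $x_0$ range over a compact subset of $\Omega$. We use the cylinders \eqref{cell} with $h=(s/w)^{1/(p-1)}$. Then
$$
|u_w(y_0\pm l_\pm)-u_w(y_0)|=\sigma s^{-1/(p-1)},\qquad(2L)^p=\int_Iw\,dy\,\Big(\int_Iw^{-1/(p-1)}dy\Big)^{p-1}\ge|I|^p .
$$
The cylinders shrink uniformly as $s\to\infty$. So for $s$ larger than some $s_0$ they lie in $\Omega$ and have $L\le1/2$.

The proof of Lemma \ref{main} shows that for each $A$ there is $m$ for which $\Lambda$ is bounded uniformly in $x_0$. We list the changes. Now $q=p$ and $G$ does not depend on $z$, so we take $\widetilde G=G$, and \eqref{pow} is not needed. The map $y\mapsto\tau$ and its inverse are absolutely continuous. Since $h$ and $wh^p$ are integrable, the function $v(\phi\zeta)^p$ is an admissible test function, and \eqref{C} holds without its last term. This gives (D3) with no error term and for every $D$. As $\Psi>0$, we can choose $D$ so large that the last condition in (D1) holds. The inclusion \eqref{incl}, the rest of Step 2, and Step 4 are unchanged.

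Let $\varkappa$ be a local H\"older exponent of $u_w$. If $b-a\ge r^{\varkappa/2}$, the two formulas above show that $\K_r(x_0)\subset\mathcal C(\sigma,s)$ for $s=c\,r^{-\varkappa(p-1)/2}$, where $c>0$ does not depend on $r$ or $x_0$. Choose $A$ with $A\varkappa(p-1)/2\ge2n+1$. Then \eqref{two} holds for small $r$ with the factor $r^{2n+1}$ on the right. As before, $u$ is locally H\"older continuous, with exponent $\min\{1/m,\varkappa/2\}$. \qed

\section{Continuity up to the boundary. Proof of Theorem \ref{T4}}\label{S4}

We may assume that $\varphi$ is bounded and Lipschitz in $\R^n$. Extend $u$ by $\varphi$ outside $\Omega$. Since $u-\varphi$ is a limit in $W^{1,1}$ of functions from $C_0^\infty(\Omega)$, for a.e.\ $z$ the continuous function $(u-\varphi)(z,\cdot)$ vanishes at every $y$ with $(z,y)\notin\Omega$. Constants $\bg$ may now also depend on $\Omega$, $\varphi$ and $p(\cdot)$.

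For each $m$ choose $r_0$ so small that the oscillation of the exponent is at most $1/m$ in every cube $\K_{2r_0}(x_0)$, $x_0\in\overline\Omega$. For $x_0\in\partial\Omega$ fix the lower level $a:=\varphi(x_0)$. In the notation of Section \ref{S3}, put
$$
\Lambda_+(b,s):=|P^+|\,(b-a)^m\,s^A\,L,\qquad a<b\le M,\quad s\ge s_0 .
$$

\begin{lemma}\label{bd}
For each $A\ge1$ there is $m\ge2$ such that $\Lambda_+\le\bg$ for all $x_0\in\partial\Omega$ and all $b,s$.
\end{lemma}

\begin{proof}
Otherwise we choose $x_0,b,s$ for each $m$ as in Step 1 of Lemma \ref{main}, with $\Lambda_+$ in place of $\Lambda$. Step 2 there varies only $b$ and $s$, so $V=(u-b)/\sigma$ satisfies (D1) and (D2).

By \eqref{pow}, $|\varphi-a|\le\sigma$ in $\mathcal C_R$ for large $m$. Hence, for fixed $k$, the level $b+k\sigma$ exceeds $\varphi$ in $\mathcal C_R$, and $(u-b-k\sigma)_+\eta^q\in W_0(\Omega)$. Thus \eqref{C} remains valid, and Step 3 gives (D3).

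At points of $\mathcal C_1\setminus\Omega$ we have $V\le1-m$. Moreover, $L^{1+\e_0}\le l_\pm$ by \eqref{pow}. So \eqref{dom} with $r=L$ gives $\lambda'\ge\vartheta$, contrary to Theorem \ref{T21}.
\end{proof}

The same argument applies to $-u$, and one $m$ serves for both signs, because Theorem \ref{T21} allows passage to subsequences. Choose $A$ with $A(p_0-1)/4\ge nN+2$, and denote the corresponding $m$ by $m'$. Arguing as for \eqref{two}, with $b-a=r^{1/m'}$, we obtain for small $r$
\begin{equation}\label{bm}
\big|\K_r(x_0)\cap\{|u-\varphi(x_0)|>r^{1/m'}\}\big|\le\bg\,r^{nN+1}.
\end{equation}

Let $x\in\Omega$ lie at a small distance $\varrho$ from $\partial\Omega$, and let $x_0$ be a nearest boundary point. By \eqref{hol}, the oscillation of $u$ in the ball of radius $\varrho^N/\bg$ around $x$ is at most $\bg\varrho^{\alpha}$, where $\alpha$ is the exponent in Theorem \ref{T1}. For small $\varrho$, the measure of this ball exceeds the right-hand side of \eqref{bm} with $r=2\varrho$. Consequently,
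\begin{equation}\label{bh}
|u(x)-\varphi(x_0)|\le\bg\varrho^{\alpha'},\qquad\alpha':=\min\{\alpha,1/m'\}.
\end{equation}

Finally, let $x,x'\in\Omega$ be close to each other. Either \eqref{hol} applies to them, or both lie within distance $\bg|x-x'|^{1/N}$ of $\partial\Omega$. In the second case, \eqref{bh} and the Lipschitz continuity of $\varphi$ give $|u(x)-u(x')|\le\bg|x-x'|^{\alpha'/N}$. Hence $u\in C^{0,\alpha'/N}(\overline\Omega)$. \qed

\begin{thebibliography}{99}\small

\bibitem{AF} E.~Acerbi, N.~Fusco, A transmission problem in the calculus of variations, Calc. Var. Partial Differential Equations \textbf{2} (1994), 1--16.

\bibitem{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani, J.~Ok, Double phase meets Muckenhoupt, arXiv:2601.20736.

\bibitem{Ag} S.~Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton Univ. Press, 1982.

\bibitem{A97} Yu.\,A.~Alkhutov, The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition, Differential Equations \textbf{33} (1997), 1653--1663.

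\bibitem{A05} Yu.\,A.~Alkhutov, On the H\"older continuity of $p(x)$-harmonic functions, Sb. Math. \textbf{196} (2005), 147--171.

\bibitem{AK} Yu.\,A.~Alkhutov, O.\,V.~Krasheninnikova, On the continuity of solutions of elliptic equations with a variable order of nonlinearity, Proc. Steklov Inst. Math. \textbf{261} (2008), 1--10.

\bibitem{AZ} Yu.\,A.~Alkhutov, V.\,V.~Zhikov, A class of degenerate elliptic equations, J. Math. Sci. \textbf{120} (2004), 1247--1254.

\bibitem{BCM} P.~Baroni, M.~Colombo, G.~Mingione, Harnack inequalities for double phase functionals, Nonlinear Anal. \textbf{121} (2015), 206--222.

\bibitem{CKV} M.~Chipot, D.~Kinderlehrer, G.~Vergara-Caffarelli, Smoothness of linear laminates, Arch. Rational Mech. Anal. \textbf{96} (1986), 81--96.

\bibitem{CM} M.~Colombo, G.~Mingione, Bounded minimisers of double phase variational integrals, Arch. Rational Mech. Anal. \textbf{218} (2015), 219--273.

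\bibitem{DB} E.~DiBenedetto, Degenerate Parabolic Equations, Springer, New York, 1993.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza, V.~Vespri, Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations, J. Elliptic Parabol. Equ. \textbf{2} (2016), 157--169.

\bibitem{DK} H.~Dong, D.~Kim, Elliptic equations in divergence form with partially BMO coefficients, Arch. Rational Mech. Anal. \textbf{196} (2010), 25--70.

\bibitem{FKS} E.~Fabes, C.~Kenig, R.~Serapioni, The local regularity of solutions of degenerate elliptic equations, Comm. Partial Differential Equations \textbf{7} (1982), 77--116.

\bibitem{FZ} X.~Fan, D.~Zhao, A class of De\,Giorgi type and H\"older continuity, Nonlinear Anal. \textbf{36} (1999), 295--318.

\bibitem{G} A.~Guerra, On the sharp H\"older exponent in the De Giorgi--Nash--Moser theory, arXiv:2606.28244.

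\bibitem{HSV} O.\,V.~Hadzhy, I.\,I.~Skrypnik, M.\,V.~Voitovych, Interior continuity, continuity up to the boundary and Harnack's inequality for double-phase elliptic equations with non-logarithmic conditions, arXiv preprint, December 2020.

\bibitem{HHL} P.~Harjulehto, P.~H\"ast\"o, M.~Lee, H\"older continuity of quasiminimizers and $\omega$-minimizers of functionals with generalized Orlicz growth, arXiv:1906.01866.

\bibitem{H} P.~H\"ast\"o, On the density of continuous functions in variable exponent Sobolev space, Rev. Mat. Iberoam. \textbf{23} (2007), 213--234.

\bibitem{LU} O.\,A.~Ladyzhenskaya, N.\,N.~Ural'tseva, Linear and Quasilinear Elliptic Equations, Nauka, Moscow, 1973.

\bibitem{S} L.~Simon, Schauder estimates by scaling, Calc. Var. Partial Differential Equations \textbf{5} (1997), 391--407.

\bibitem{SV} I.\,I.~Skrypnik, M.\,V.~Voitovych, $\mathcal B_1$ classes of De Giorgi--Ladyzhenskaya--Ural'tseva and their applications to elliptic and parabolic equations with generalized Orlicz growth conditions, Nonlinear Anal. \textbf{202} (2021), 112135.

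\bibitem{SY} I.\,I.~Skrypnik, Ye.\,A.~Yevgenieva, Harnack inequality for solutions of the $p(x)$-Laplace equation under the precise non-logarithmic Zhikov's conditions, arXiv:2208.01970.

\bibitem{W} K.-O.~Widman, H\"older continuity of solutions of elliptic systems, Manuscripta Math. \textbf{5} (1971), 299--308.

\bibitem{Z95} V.\,V.~Zhikov, On Lavrentiev's phenomenon, Russian J. Math. Phys. \textbf{3} (1995), 249--269.

\bibitem{Z97} V.\,V.~Zhikov, On some variational problems, Russian J. Math. Phys. \textbf{5} (1997), 105--116.

\end{thebibliography}
\end{document}
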